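\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\def\bP{\mathbb P}
\def\bA{\mathbb A}
\def\bG{\mathbb G}
\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bF{\mathbb F}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}
\def\fo{\mathfrak o}
\def\fm{\mathfrak m}
\def\oX{\overline{X}}
\def\oY{\overline{Y}}
\def\oV{\overline{V}}
\def\oW{\overline{W}}
\def\oZ{\overline{Z}}
\def\oB{\overline{B}}
\def\oC{\overline{C}}
\def\oM{\overline{M}}
\def\tX{\widetilde{X}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\ord{\operatorname{ord}}
\def\GL{\operatorname{GL}}

\newtheoremstyle{mystyle}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{mystyle}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

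\newtheoremstyle{myreview}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{myreview}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Review}[Theorem]{}

\begin{document}

\title{Normal Crossings in Tropical Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Tevelev's existence theorem for tropical compactifications, in any characteristic and without shrinking the variety. For every subvariety of a torus, the normalization of a sufficiently fine tropical compactification has a flat multiplication map and is toroidal at the generic point of every stratum. A suitable finite cover has a normal tropical compactification with reduced strata. If the variety is smooth, this cover can be chosen sch\"on, so that the boundary has simple normal crossings everywhere.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

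We work over an algebraically closed field $k$ of any characteristic. Varieties are integral, and a \emph{finite cover} is a finite surjective morphism of varieties. Let $X$ be a closed subvariety of dimension $n\ge1$ in a torus $T$, and let $\oX$ be its closure in a toric variety $\bP$. Tevelev \cite{Te} calls $\oX$ a \emph{tropical compactification} if it is proper and the multiplication map
$$\Psi:\,T\times\oX\to\bP$$
is faithfully flat. If $\Psi$ can be chosen smooth, $X$ is called \emph{sch\"on}.

His main result \cite[Theorem~1.2]{Te} is that a tropical compactification with smooth $\bP$ always exists. Its boundary has ``combinatorial normal crossings'', meaning that the toric divisors meet on $\oX$ in the expected codimension, and $\oX$ is Cohen--Macaulay at the points where $n$ of them meet. We ask how close one can get to genuine normal crossings without removing anything from $X$.

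\begin{Definition}
Let $\oX\subset\bP$ be tropical, with normalization $\tX$. A \emph{stratum} of $\oX$ or $\tX$ is an irreducible component of the preimage of an orbit closure. A \emph{corner} is a zero-dimensional stratum. For $e\ge1$, let $[e]:\bP\to\bP$ extend the $e$-th power map of $T$. Pulling $\Psi$ back along $[e]$ and normalizing the total space, we obtain the \emph{normalized multiplication map}
$$\Psi_e:\,\cY\to\bP.$$
\end{Definition}

\begin{Theorem}\label{Main}
For every $X\subset T$ there are a tropical compactification $\oX\subset\bP$ with $\bP$ smooth and an integer $e\ge1$ with the following properties.
\begin{enumerate}
\item $\Psi_e$ is flat with geometrically reduced fibers.
\item The multiplication map $T\times\tX\to\bP$ is flat.
\item Near any corner, $\tX$ is \'etale over a simplicial toric variety, and its boundary is the preimage of the toric boundary. Every stratum contains a corner, so $\tX$ is toroidal at the generic point of every stratum.
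\end{enumerate}
The same holds for every smooth refinement of the fan of $\bP$.
\end{Theorem}

On a finite cover of $X$, neither normalization nor base change is needed, and the toric singularities disappear.

\begin{Theorem}\label{Cover}
Let $\oX$ be a tropical compactification of $X$. There are a subvariety $Y$ of another torus, a tropical compactification $\oY$ in a smooth toric variety, and a morphism $\oY\to\oX$ extending a finite cover $Y\to X$, with the following properties.
\begin{enumerate}
\item The multiplication map of $\oY$ has geometrically reduced fibers. The variety $\oY$ is normal and its intersections with orbit closures are reduced. It is smooth with simple normal crossings boundary at the generic point of every stratum, in particular at every corner.
\item If $X$ is smooth then $Y$ is sch\"on, and $\oY$ is smooth with simple normal crossings boundary everywhere. If moreover $\operatorname{char}k=0$, then $X$ is the quotient of $Y$ by an elementary abelian $2$-group.
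\end{enumerate}
\end{Theorem}

Tevelev conjectured that every variety is dominated by a sch\"on one \cite[Remark~3.3]{Te}. The proof of Theorem~\ref{Cover} determines when the dominating map can be made finite.

\begin{Corollary}\label{Affine}
An affine variety has a sch\"on finite cover if and only if it has a smooth finite cover. In particular, every smooth affine variety is the image of a sch\"on variety under a finite flat morphism.
\end{Corollary}

\begin{Example}
The restrictions in these theorems are necessary.

The smooth curve $y^2=(x-1)^3$ in $\bG_m^2$ acquires a cusp at a corner. So Theorem~\ref{Main}(3) fails without normalization.

Let $g(x,y)$ be a squarefree Laurent polynomial, and let $X$ be the smooth surface $z=g(x,y)$ in $\bG_m^3$. Then $\{g=0\}\times\bG_m$ is a fiber of $\Psi$, and also of the map $\Psi_e$ in Theorem~\ref{Main}. So ``reduced'' cannot be improved to ``normal'' there, and the cover in Theorem~\ref{Cover}(2) cannot be omitted. (Taking three concurrent lines for $g$ also shows that combinatorial normal crossings is a property of the toric divisors on $\oX$, and not of their irreducible components.)

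Finally, a normal variety with a smooth finite cover is $\bQ$-factorial, as one sees by taking norms. So $(x-1)(y-1)=(z-1)(w-1)$ in $\bG_m^4$ has no sch\"on finite cover.
\end{Example}

Tevelev's theorem has been extended to valued fields \cite{LQ,Gu}, to log regular ambient spaces \cite{Ul}, and to spherical varieties \cite{TV}, with flatness or proper intersection as the conclusion. The work closest to ours is that of Luxton and Qu \cite{LQ}. They proved in characteristic $0$ the other conjecture of \cite[Remark~3.3]{Te}, that every variety has a sch\"on open subset. They remove the singular locus and many general hypersurfaces. We use the same linear systems, but we take double covers where they remove divisors.

Resolution of singularities in positive characteristic has recently been announced: see \cite{PS} for large characteristic, and Remark~2 there for a report of a formal proof in general. We use none of this. A resolution of $\oX$ is in general not finite over $\oX$, and so it is not a tropical compactification or the normalization of one. In characteristic $p$ we do not prove that $X$ has a sch\"on open subset, and our covers may be inseparable.

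The proofs draw on the following sources.
\begin{itemize}
\item Theorem~\ref{Main}(1) is a toric form of the reduced fiber theorem \cite{BLR}, in which an unspecified alteration of the base is replaced by a subdivision and a power map. For toroidal morphisms this goes back to Abramovich and Karu \cite{AK}. Our proof in Section~\ref{Normalized} follows the Grauert--Remmert finiteness argument and uses Kuhlmann's stability theorem \cite{Ku}. Part (3) is a global relative of the uniformization of Abhyankar valuations \cite{KK,Tem}.
\item The covers in Section~\ref{Covers} come from the slicing argument of Kresch and Vistoli \cite{KV}, followed by the substitution $f=u+u^{-1}$. Tropically, this substitution is an analogue of the reflection trick of Davis \cite{Da}.
\item Section~\ref{Positive} supplies the substitute for Hironaka's theorem that we need in characteristic $p$. It runs de Jong's induction \cite{dJ} on the fibrations given by Achinger's Bertini theorem \cite{Ac}.
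\end{itemize}

\section{Normalized Multiplication Maps}\label{Normalized}

Let $M$ be the character lattice of $T$ and $N$ its dual. For a cone $\tau\subset N_\bR$, let $U_\tau$ be the affine toric variety and $O_\tau$ its closed orbit. By \cite[Proposition~2.5]{Te}, all tropical fans of $X$ have the same support, any refinement of a tropical fan is tropical, and its multiplication map is obtained by pullback.

\begin{Review}\textsc{Coordinates.}\label{Coord}
The map $(t,x)\mapsto(tx,t^{-1})$ identifies $T\times\oX$ with the closure of $\{(s,v)\,|\,sv\in X\}$ in $\bP\times T$, and $\Psi$ with the first projection. So the fibers of $\Psi$ are subschemes of $T$, and those over one orbit are translates of each other. If $\Psi$ is flat, its pullback along $[e]$ is the closure of
$$\{(s,v)\,|\,s^ev\in X\}\simeq T\times X.$$

Let $K=k(X)$. For $m\in M$ we have functions $s^m$, $v^m$, and $x^m=s^{em}v^m\in K$. The ring $B$ of $\cY_\tau=\Psi_e^{-1}(U_\tau)$ is the integral closure in $K(s)$ of the algebra generated by $s^m$ for $m\in\tau^\vee\cap M$ and $v^m$ for $m\in M$. It is $M$-graded, with
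$$\deg K=0,\qquad \deg s^m=m,\qquad \deg v^m=-em.$$
Thus $T$ acts on $\cY$ and $\Psi_e$ is equivariant. The degree zero part $B_0$ is the integral closure in $K$ of the algebra generated by $x^m$ for $m\in\tau^\vee\cap M$. In other words, $\Spec B_0$ is the part of $\tX$ over $U_\tau$. The ring $B$ is finite over $B_0[v^{\pm1}]$, which is the sum of its pieces with degrees in $eM$.

The same integral closure defines $\cY_\tau\to U_\tau$ for any cone $\tau$ and any variety $X$ with a finite morphism to $T$.
\end{Review}

We call a morphism \emph{reduced at a point} if it is flat there and its fiber is geometrically reduced there.

\begin{Lemma}\label{Normal}
Let $Z\to S$ be of finite type, where $S$ is a normal integral Noetherian scheme, and assume that the generic fiber is normal. Then the points where $Z\to S$ is reduced form a normal open subscheme of $Z$.
\end{Lemma}

\begin{proof}
Openness is \cite[11.1.1, 12.1.1]{EGA}. By Serre's criterion, it suffices to show that $Z$ is regular at any such point $z$ of depth at most $1$. This is clear in the generic fiber. Otherwise, by additivity of depth, $z$ lies over a point whose local ring is a DVR, and the fiber has depth $0$ at $z$. The local ring of the fiber is reduced, hence a field. So $\cO_{Z,z}$ is a DVR.
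\end{proof}

\begin{Proposition}\label{Cones}
Let $X\to T$ be a finite cover of degree $d$ with $X$ normal, and let $e=d!$. There are finitely many cones $\sigma$, with relative interiors covering $N_\bR$, such that $\cY_\sigma\to U_\sigma$ is reduced at all points over $O_\sigma$.
\end{Proposition}

\begin{proof}
Fix a submonoid $M_+\subset M$ with $M_+\cup-M_+=M$, and put $M_0=M_+\cap-M_+$. Then $\Gamma=M/M_0$ is a totally ordered group. Write $\bar m\in\Gamma$ for the class of $m$. Let $F\subset K$ be the function field of $T$. On $F(s)=k(s,v)$ consider the monomial valuation $\mu$ with
$$\mu(s^m)=\bar m,\qquad\mu(v^m)=0,\qquad\mu(x^m)=e\bar m.$$
Let $\cO_\mu$ be its valuation ring and $\kappa$ its residue field. The valuation ring $\fo=\cO_\mu\cap k(s)$ also has value group $\Gamma$. Let $\fm$ be its maximal ideal.

\emph{Step 1: the extensions of $\mu$.}
The restriction $\nu=\mu|_F$ has value group $e\Gamma$ and residue field $k(M_0)$. The stability theorem \cite[Theorem~1.1]{Ku} says that a function field over a trivially valued field is defectless for any valuation whose rational rank and residual transcendence degree add up to the transcendence degree of the field. This applies to $\nu$. So if $\nu_i$ are the extensions of $\nu$ to $K$, and $d_i$ is the product of the ramification index and the residue degree of $\nu_i$, then $\sum d_i=d$. The ramification indices divide $e$, so the value group of $\nu_i$ lies in $\Gamma$.

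Define extensions $\mu_i$ of $\mu$ to $K(s)$ by
$$\mu_i\Bigl(\sum a_ms^m\Bigr)=\min\bigl(\nu_i(a_m)+\bar m\bigr),\qquad a_m\in K.$$
They have value group $\Gamma$. Let $\kappa_i$ be their residue fields. There are $d_i$ elements $c_j\in K^*$ with $\nu_i(\sum a_jc_j)=\min\nu_i(a_jc_j)$ for all $a_j\in F$: multiply lifts of a residue basis by representatives of the cosets of the value group. Comparing coefficients of $s^m$ gives the same identity for $\mu_i$ and all $a_j\in F(s)$. After multiplication by monomials in $s$, the $c_j$ have value $0$, and their residues are linearly independent over $\kappa$. So $[\kappa_i:\kappa]\ge d_i$, and the fundamental inequality gives $\sum[\kappa_i:\kappa]=d$.

Let $\cO'$ be the intersection of the valuation rings of the $\mu_i$. By the approximation theorem it surjects onto $\prod\kappa_i$. Lift a $\kappa$-basis of this product to $b_1,\ldots,b_d\in\cO'$. Then $\min_i\mu_i(\sum a_jb_j)=\min_j\mu(a_j)$ for $a_j\in F(s)$. Therefore
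$$\cO'=\bigoplus\cO_\mu b_j,\qquad \cO'/\fm\cO'=\prod\kappa_i.$$

\emph{Step 2: a model over $\fo$.}
Put
$$S'=k(s)[v^{\pm1}],\quad S=\fo[v^{\pm1}]=S'\cap\cO_\mu,\quad R'=k(s)\otimes\cO(X),\quad R=R'\cap\cO'.$$
The ring $R'$ is normal and finite over $S'$, hence is a reflexive $S'$-module. Choose linear forms $\lambda_1,\ldots,\lambda_r:K(s)\to F(s)$ that lie in both $\Hom(R',S')$ and $\Hom(\cO',\cO_\mu)$ and generate both. To get them, multiply generators of the first module by monomials in $s$, and generators of the second by elements of $S$ that are units in $\cO_\mu$.

Then $\lambda$ identifies $R$ with $S^r\cap\lambda(K(s))$. So $S^r/R$ is torsion free, hence flat over $\fo$. By Nagata's theorem \cite[Tag 053E]{St}, a finite module over a finitely generated algebra over a valuation ring is finitely presented if it is flat over the valuation ring. Applying this first to $S^r/R$ and then to $R$, we see that $R$ is a finitely presented $S$-module.

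The generic fiber of $R$ over $\fo$ is $R'$. Any element of $R\cap\fm\cO'$ is divisible in $\cO'$, and hence in $R$, by an element of $\fm$. So $R/\fm R$ embeds in $\prod\kappa_i$. Write $M=M_0\oplus M_1$ and let $\kappa_i'$ be the residue field of $\mu_i$ on $K(s^{M_1})$. Then $\kappa_i=\kappa_i'(s^{M_0})$ is a purely transcendental extension, while $\fo/\fm=k(s^{M_0})$. Since $k$ is perfect, $\kappa_i$ is separable over $\fo/\fm$. Thus $R/\fm R$ is geometrically reduced.

\emph{Step 3: descent to a cone.}
Consider the cones $\sigma$ such that $\sigma^\vee$ has full dimension and is generated by $M_0$ and a finite set $G\subset M_+\setminus M_0$. Let $\fo_\sigma$ be the local ring of $U_\sigma$ at the generic point of $O_\sigma$. These rings have the same fraction field and residue field as $\fo$, and $\fo$ is their filtered union. By \cite[\S8, 11.2.6]{EGA}, for some $\sigma$ the algebra $R$ descends to a finite $\fo_\sigma[v^{\pm1}]$-algebra $R_\sigma$ that is flat over $\fo_\sigma$. Its generic fiber is $R'$ and its closed fiber is $R/\fm R$.

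By Lemma~\ref{Normal}, $\Spec R_\sigma$ is normal along its closed fiber, and so it agrees there with $\cY_\sigma$. Hence $\cY_\sigma\to U_\sigma$ is reduced at all points over the generic point of $O_\sigma$. The locus where it is not reduced is closed and $T$-invariant. Its image is constructible and invariant, so it misses $O_\sigma$.

\emph{Step 4: compactness.}
The monoids $M_+$ form a closed, hence compact, subset of $\{0,1\}^M$. Given $M_+$ and its cone $\sigma$, the monoids $M_+'$ with $M_0\subset M_+'$ and $-G\cap M_+'=\emptyset$ form an open neighborhood of $M_+$. Finitely many of these neighborhoods cover. For $w\in N_\bR$, the monoid $\{m\,|\,\langle m,w\rangle\ge0\}$ lies in such a neighborhood exactly when $w$ is in the relative interior of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
(1) Start with any tropical fan. Up to translation, $\Psi$ has finitely many closed fibers. They have dimension $n$, and $X$ is one of them. Noether normalization for tori, applied to their union, gives a surjective homomorphism $\rho:T\to T_0=\bG_m^n$ that is finite on each. Apply Proposition~\ref{Cones} to $X^\nu\to T_0$, where $X^\nu$ is the normalization of $X$. This gives $e$, cones $\sigma$, and families $\cY^0_\sigma\to U_\sigma$. Refine the fan to a smooth one such that $\rho$ maps the relative interior of each cone $\tau$ into the relative interior of some $\sigma$. This condition persists under further refinement.

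The toric morphism $U_\tau\to U_\sigma$ sends $O_\tau$ into $O_\sigma$. Let $Z=\cY^0_\sigma\times_{U_\sigma}U_\tau$, and let $Z^\circ$ be the locus where $Z\to U_\tau$ is reduced. By Lemma~\ref{Normal} it is a normal variety, and it contains all points over $O_\tau$. Both $\cY_\tau$ and $Z$ restrict to $T\times X^\nu$ over $T$. As $\cY_\tau$ is normal and $Z$ is finite over $U_\tau\times T_0$, this identification extends to a morphism $\cY_\tau\to Z$. It is quasi-finite by the choice of $\rho$. By Zariski's main theorem it is an open immersion over $Z^\circ$. So $\Psi_e$ is reduced at all points over $O_\tau$, for every $\tau$.

(2) Use the notation of \ref{Coord}. Since $\tau$ is smooth, $[e]$ is flat. So $B$ is flat over the algebra generated by $s^{em}$, $m\in\tau^\vee\cap M$. The same then holds for its direct summand $B_0[v^{\pm1}]$, which is the ring of $T\times\tX$ over $U_\tau$.

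(3) By (2), a corner $p$ lies over an orbit $O_\tau$ with $\dim\tau=n$, and only finitely many points of $\tX$ do. Inverting an element of $B_0$, we may assume that $p$ is the only one. Let $y_i=s^{m_i}$, $1\le i\le n$, be the coordinates that cut out $O_\tau$. By (1) they form a regular sequence in $B$, and $B/(y)$ is reduced. Its degree zero part is $k$, because $x^{m_i}=y_i^ev^{m_i}\in(y)$.

If $b\in B/(y)$ is nonzero of degree $m$, then $b^ev^m$ is a nonzero constant, so $b$ is a unit. It follows that $B/(y)\simeq k[L]$ for a lattice $eM\subset L\subset M$. Lift the monomials of a basis of $L$ to homogeneous elements $g_j\in B$. After inverting another element of $B_0$, they are units. The graded homomorphism
$$C=k[y_1,\ldots,y_n][g_j^{\pm1}]\to B$$
is an isomorphism modulo $(y)$, and hence modulo every power of $(y)$. Here $C_0=k[Q]$, where $Q=\{a\in\bZ_{\ge0}^n\,|\,\sum a_im_i\in L\}$. In both rings $y_i^e$ is a homogeneous unit times an element of degree zero. So the degree zero parts of the powers of $(y)$ define the adic topologies of $C_0$ at the origin and of $B_0$ at $p$. Thus $C_0\to B_0$ is an isomorphism on completions, that is, $\tX\to\Spec k[Q]$ is \'etale at $p$. The boundary $\{\prod x^{m_i}=0\}$ is the preimage of the toric boundary.

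Finally, let $\Sigma$ be a stratum over the closure of $O_\tau$, so that $\dim\Sigma=n-\dim\tau$. Let $\tau'$ be a maximal cone such that $\Sigma$ has points over $O_{\tau'}$. These points form a proper affine scheme, hence a finite set. It is locally cut out in $\Sigma$ by $\dim\tau'-\dim\tau$ equations. So $\dim\tau'=n$ and $\Sigma$ contains a corner.
\end{proof}

\section{Finite Covers}\label{Covers}

\begin{Definition}
A \emph{reduced model} of a variety $V$ is a normal projective variety $\oV$ with effective Cartier divisors $D_1,\ldots,D_r$ such that:
\begin{itemize}
\item $V=\oV\setminus\bigcup D_i$, and $\sum a_iD_i$ is ample for some integers $a_i>0$;
\item every nonempty scheme-theoretic intersection of $j$ of the divisors is reduced of pure codimension $j$.
\end{itemize}
It is a \emph{smooth model} if $\oV$ and all these intersections are smooth.
\end{Definition}

In a reduced model, the local equations of the divisors through any point form a regular sequence. We use Bertini's theorem in the following form, valid in all characteristics: a general hyperplane section of a locally closed subscheme of a projective space inherits reducedness, normality, and smoothness \cite{CGM}.

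\begin{Proposition}\label{RedModel}
Let $\oX\subset\bP$ be as in Theorem~\ref{Main}, with $\bP$ open in a projective toric variety. Then some finite cover of $X$ has a reduced model that is finite over $\oX$.
\end{Proposition}

\begin{proof}
Choose $m_0,\ldots,m_c\in M$ representing each class of $M/eM$ at least $n+1$ times. Let $T$ act on $\bP^c$ so that the coordinate $z_j$ has degree $m_j$. The inclusions $B_0\subset B$ and the forms $z_j^ev^{m_j}$ define an affine $T$-invariant morphism
$$\cY\times\bP^c\to\tX\times\bP^c.$$
Let $W$ be the relative spectrum of the degree zero part of the direct image of the structure sheaf. It is a normal variety, and a finite cover of $\tX\times\bP^c$.

Let $W^\circ\subset W$ be the open set where, for each class of $M/eM$, some coordinate $z_j$ in that class is nonzero. Its complement has codimension at least $n+1$. Locally over $W^\circ$ there are homogeneous units of every degree, namely the functions $v^mz_j/z_{j'}$. So $\cY\times\bP^c\to W$ is a Zariski locally trivial $T$-torsor over $W^\circ$. The pullbacks under $\Psi_e$ of the toric prime divisors therefore descend to Cartier divisors $D_i$ on $W^\circ$. By Theorem~\ref{Main}(1), their intersections are reduced of the expected codimension. Since $x^m=s^{em}v^m$, the divisor $eD_i$ is the pullback of the $i$-th toric divisor under $W^\circ\to\tX\to\bP$.

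Now cut $W$ successively by $c$ general hypersurfaces of degree $\delta>n$ in some projective embedding. Containing a given variety of positive dimension imposes more than $\delta$ conditions on such a hypersurface, while the fibers over $\tX$ depend on $n$ parameters. So each cut lowers the maximal fiber dimension, and the result is finite over $\tX$. It has pure dimension $n$ and lies in $W^\circ$. By Bertini's theorem it is normal, and the $D_i$ still have reduced intersections of the expected codimension on it. Any connected component is the required model, because $\bP$ has an ample toric divisor with positive coefficients.
\end{proof}

\begin{Proposition}\label{SmModel}
Let $X$ be a smooth affine variety, and let $\oX$ be a projective compactification whose boundary is the support of an ample effective divisor. Then some finite cover of $X$ has a smooth model that maps to $\oX$. In characteristic $0$, $X$ itself has one.
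\end{Proposition}

In characteristic $0$ this is Hironaka's theorem \cite{Hi}, since blowing up a center in the boundary preserves the condition on the ample divisor. The case of characteristic $p$ is treated in Section~\ref{Positive}.

It remains to produce enough units. For a subvariety $Y$ of a torus and a cocharacter $w$, let $\operatorname{in}_wY$ be the fiber over $z=0$ of the closure of $\{(z,v)\,|\,z^wv\in Y\}$.

\begin{Proposition}\label{Reflection}
Let $V$ have a reduced (resp.\ smooth) model $\oV$. Then there is a normal (resp.\ smooth) subvariety $Y\subset\bG_m^J$ with $V=Y/(\bZ/2)^J$, such that the multiplication map of any tropical compactification $\oY$ has geometrically reduced (resp.\ smooth) fibers. If the fan is fine enough, $Y\to V$ extends to $\oY\to\oV$.
\end{Proposition}

\begin{proof}
Let $n=\dim V\ge1$, and let $\delta_i$ be the canonical section of $\cO(D_i)$. Choose a combination $A_0$ of the $D_i$ with positive coefficients such that $A_0$ and all $A_i=A_0+D_i$ are very ample. For $0\le i\le r$, choose general sections $h_j$, $j\in J_i$, that span $H^0(\cO(A_i))$. In particular $|J_i|>n$. Let $J$ be the disjoint union of the $J_i$. For $j\in J_i$, let $a_j\in\bZ_{>0}^r$ be the vector of coefficients of $A_i$, and put
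$$f_j=h_j/\delta^{a_j}\in\cO(V),\qquad H_j=\{h_j=0\}.$$
By Bertini's theorem, all intersections of the divisors $D_i$ and $H_j$ are reduced (resp.\ smooth) of the expected codimension. The functions $f_j\pm2$ are again general. So at any smooth point of $V$, the differentials of those $f_j$ that take the value $\pm2$ there are linearly independent.

\emph{Step 1: the cover.} Let
$$Y=\{(x,u)\in V\times\bG_m^J\ |\ u_j+u_j^{-1}=f_j(x)\text{ for all }j\in J\}.$$
The $f_j$ generate $\cO(V)$, so $Y$ is closed in $\bG_m^J$. It is finite and flat of degree $2^{|J|}$ over $V$. The $j$-th equation has nonzero derivative in $u_j$ unless $f_j=\pm2$. So $Y$ is smooth over the smooth locus of $V$, and it is normal by Serre's criterion.

The involutions $u_j\mapsto u_j^{-1}$ generate a group $(\bZ/2)^J$ that acts faithfully on $Y$ and transitively on the fibers over $V$. The $j$-th involution fixes all points over the nonempty set $\{f_j=2\}$, so it preserves every connected component of $Y$. Hence $Y$ is a variety and $V=Y/(\bZ/2)^J$.

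\emph{Step 2: the weights.} Let $\oY$ be tropical and let $\tau$ be a cone of its fan. As $\oY$ meets $O_\tau$, there is a point $y\in Y(k((z)))$ whose vector of orders $w=(\ord u_j)$ lies in the relative interior of $\tau$. By flatness, the closed fibers of the multiplication map over $O_\tau$ are translates of $\operatorname{in}_wY$. So it suffices to show that this scheme is reduced (resp.\ smooth). This is clear if $w=0$. Applying the involutions, we may assume that $w\ne0$ and all $w_j\ge0$.

The image of $y$ is an arc in $\oV$. Let $\alpha_i=\ord\delta_i\ge0$ along this arc, and put
$$\beta_j=a_j\cdot\alpha-w_j.$$
If $w_j>0$ then $\ord f_j=-w_j$, so $\beta_j=\ord h_j$. If $w_j=0$ then $\ord f_j\ge0$, so $\beta_j\le\ord h_j$. In both cases $0\le\beta_j\le\ord h_j$. Put
$$I=\{i\,|\,\alpha_i>0\},\qquad J'=\{j\,|\,\beta_j>0\}.$$
The divisors $H_j$, $j\in J'$, pass through the center of the arc, so $|J'|\le n$. Since $w\ne0$, we have $\alpha\ne0$. Hence $w_j=a_j\cdot\alpha>0$ for all $j\notin J'$.

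\emph{Step 3: the degeneration.} Let $\widehat V\to\oV$ be the $\bG_m^r$-torsor of tuples $(x,\zeta_1,\ldots,\zeta_r)$, where $\zeta_i$ is a nonzero vector in the fiber of $\cO(D_i)$ at $x$. Then $\hat\delta_i=\delta_i/\zeta_i$ and $\hat h_j=h_j/\zeta^{a_j}$ are regular functions on $\widehat V$. Define $\cW\subset\bA^1\times\widehat V\times\bG_m^J$ by
\begin{equation}\label{Family}
\hat\delta_i=z^{\alpha_i},\qquad \hat h_j=z^{\beta_j}\bigl(v_j^{-1}+z^{2w_j}v_j\bigr).\tag{$\star$}
\end{equation}
For $z\ne0$, the first equations say that $x\in V$ and determine $\zeta$. The others become $f_j=u_j+u_j^{-1}$ with $u_j=z^{w_j}v_j$. So this part of $\cW$ is $\{(z,v)\,|\,z^wv\in Y\}$.

For $z=0$ the equations are
$$\hat\delta_i=0\ (i\in I),\quad \hat h_j=0\ (j\in J'),\quad \hat\delta_i=1\ (i\notin I),\quad \hat h_j=v_j^{-1}\ (j\notin J').$$
The first two groups form a regular sequence. Each remaining equation eliminates one coordinate $\zeta_i$ or $v_j$. So the whole sequence is regular and $\cW$ is flat over $\bA^1$. Moreover, the fiber $\cW_0$ is the product of $\bG_m^{J'}$ with a $\bG_m^I$-torsor over an open subscheme of $\bigcap_{i\in I}D_i\cap\bigcap_{j\in J'}H_j$. So $\cW_0$ is reduced (resp.\ smooth).

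We claim that $\cW_0=\operatorname{in}_wY$. The functions $\hat h_j$ define a morphism
$$\hat h:\,\widehat V\to\Omega=\prod_{i=0}^r\bigl(\bA^{J_i}\setminus\{0\}\bigr).$$
It is a map of torsors over the closed embedding $\oV\to\prod\bP^{|J_i|-1}$. The corresponding homomorphism $\bG_m^r\to\bG_m^{r+1}$ is a closed embedding, because $A_i-A_0=D_i$. Hence $\hat h$ is a closed embedding. Let $G\subset\bA^1\times\bG_m^J$ be the open set where the expressions for the $\hat h_j$ in \eqref{Family} give a point of $\Omega$. It follows that the projection $\cW\to G$ is a closed embedding. Since $|J'|\le n<|J_i|$, the set $G$ contains $\{0\}\times\bG_m^J$. By flatness, $\cW$ is the closure in $G$ of its part over $z\ne0$. This proves the claim.

\emph{Step 4: the map to $\oV$.} Refine the fan so that the linear functions $\pm w_j$ are totally ordered on each cone. On each chart of $\oY$, the fractional ideal $(1,f_j\,|\,j\in J_0)$ then equals $(u_j^{\pm1}\,|\,j\in J_0)$ and is principal. The functions $1$ and $f_j$, $j\in J_0$, define a projective embedding of $\oV$. So $Y\to V$ extends to $\oY\to\oV$.
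\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cover}]
Refine the fan of $\oX$ so that Theorem~\ref{Main} holds and it is a subfan of a smooth projective fan. Apply Proposition~\ref{RedModel}, or Proposition~\ref{SmModel} if $X$ is smooth. Then apply Proposition~\ref{Reflection} with a sufficiently fine smooth fan. The multiplication map of $\oY$ is flat with geometrically reduced fibers. So $\oY$ is normal by Lemma~\ref{Normal}, and its intersections with orbit closures are reduced. Where the intersection with an orbit is smooth, the toric coordinates cutting out that orbit form a regular sequence on $\oY$ with smooth zero scheme. There $\oY$ is smooth and these coordinates are part of a regular system of parameters. This happens at the generic point of every stratum, and everywhere if $X$ is smooth.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Affine}]
Sch\"on varieties are smooth. Conversely, apply Propositions~\ref{SmModel} and~\ref{Reflection} to a smooth finite cover, compactified by the projective closure of an affine embedding. A finite cover between smooth varieties is flat.
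\end{proof}

\section{Smooth Models in Positive Characteristic}\label{Positive}

In this section $\operatorname{char}k=p>0$, and we prove Proposition~\ref{SmModel}.

\begin{Review}\textsc{Results Used.}\label{Tools}

(a) \cite{KKMS,Ni}. A projective toroidal compactification of a smooth variety can be made smooth, with simple normal crossings boundary, by normalized blow ups with centers in the boundary. Finitely many locally monomial fractional ideals can be made invertible at the same time. Such blow ups preserve the existence of an ample divisor supported on the boundary, and also of one that is effective with full support.

(b) \cite[Introduction]{Ac}. An affine variety with an \'etale map to $\bA^m$ also has a finite \'etale map to $\bA^m$.

(c) \cite[Bertini theorem for lcc sheaves]{Ac}. Let $\ell\ne p$ be a prime and let $\mathcal F$ be a locally constant constructible $\bF_\ell$-sheaf on $\bA^m$, $m\ge1$. After an automorphism of $\bA^m$, the higher direct images of $\mathcal F$ under the projection to $\bA^{m-1}$ are locally constant and commute with base change.

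(d) \cite[2.24]{dJ}. Let $r\ge3$ and let $\ell\ge3$ be a prime different from $p$. There is a stable $r$-pointed curve of genus $g$ over a projective scheme $\oM$ with the following property: every smooth projective family of $r$-pointed curves of genus $g$, with trivialized $\ell$-torsion of the Jacobian, is a pullback of it.
\end{Review}

The next lemma is a variant of the $\delta$-constant criterion for simultaneous normalization.

\begin{Lemma}\label{Fibration}
Let $B=\bA^{m-1}$ and let $V\to B\times\bA^1$ be a finite \'etale cover. Assume that the Euler characteristic $\chi(V_b)$ does not depend on $b\in B(k)$. After base change by a power of the Frobenius of $B$, the normalization $C$ of $B\times\bP^1$ in $V$ is smooth over $B$, and the reduced scheme $S=C\setminus V$ is finite \'etale over $B$.
\end{Lemma}

\begin{proof}
The assertion is true over the perfect closure of $k(B)$. So after a Frobenius base change it holds over a dense open set $B^\circ$. Let $r$ be the degree of $S$ over $B^\circ$, and let $\cA$ be the direct image of $\cO_C$ on $B\times\bP^1$. It is reflexive, and it is locally free on
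$$G=(B\times\bA^1)\cup(B^\circ\times\bP^1),$$
whose complement has codimension at least $2$. Dualizing a surjection $\cO(-a)^l\to\cA^\vee$, we embed $\cA$ in $\cO(a)^l$, as a subbundle over $G$. This gives a map from $B^\circ$ to a Quot scheme of $\cO_{\bP^1}(a)^l$. Let $\Gamma\to B$ be the closure of its graph.

Take a closed point of $\Gamma$, given by $b\in B$ and a subsheaf $\cK_0\subset\cO(a)^l$. Choose an arc $\Delta=\Spec k[[z]]\to\Gamma$ centered there, with generic point over $B^\circ$. Let $C'$ be the normalization of $\Delta\times\bP^1$ in $V_\Delta$. The direct image of $\cO_{C'}$ and the universal subsheaf are vector bundles on the regular surface $\Delta\times\bP^1$. Away from $(0,\infty)$ both equal the pullback of $\cA$, so they coincide.

The special fiber $C'_0$ is finite, flat, and generically \'etale over $\bP^1$, hence reduced. Let $\delta$ be its total delta invariant. Let $r_0$ and $r_1$ be the numbers of points over $\infty$ on $C'_0$ and on its normalization. Then $\delta\ge r_1-r_0$, and $r\ge r_0$ by flatness. As $\chi(\cO)$ is the same on both fibers of $C'$, the hypothesis gives
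$$0=2\delta-r_1+r=\delta+(\delta-r_1+r_0)+(r-r_0).$$
So $\delta=0$ and $r_0=r$. Thus $C'_0$ is the smooth completion of $V_b$, and $\cK_0$ is determined by $b$.

By Zariski's main theorem $\Gamma=B$. The universal subsheaf is a vector bundle equal to $\cA$ on $G$, hence everywhere. So $C$ is flat over $B\times\bP^1$, and its closed fibers over $B$ are smooth with $r$ points over $\infty$. In particular, every component of $S$ dominates $B$. Given $b$, choose $f\in\cO(S)$ separating the $r$ points over $b$. Its characteristic polynomial over $\cO(B)$ has degree $r$ and has distinct roots at $b$. So near $b$ the ring $\cO(B)[f]$ is \'etale, hence normal, hence equal to $\cO(S)$.
\end{proof}

\begin{Lemma}\label{Etale}
Let $V$ be an affine variety \'etale over $\bA^m$, and let $\varphi:V\to P$ be a morphism to a projective scheme. Then some finite cover of $V$ has a smooth model to which $\varphi$ extends.
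\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Embed $P$ in a projective space. As $V$ is affine, the line subbundle defining $\varphi$ is the image of an idempotent matrix $(\varepsilon_{ij})$ over $\cO(V)$ of trace $1$. Choose generators $f_1,\ldots,f_l$ of $\cO(V)$ that include the $\varepsilon_{ij}$. The map
$$\theta:\,\bP^1\setminus\{0,1,\infty\}\to\bA^1,\qquad\theta(u)=u+u^{-p}+(u-1)^{-p},$$
is finite \'etale. Replacing $V$ by a finite \'etale cover, we may assume that $f_j=\theta(u_j)$, where $u_j$ and $u_j-1$ are units. The map $(f_j):V\to\bA^l$ is still finite.

It now suffices to find a smooth finite cover $V'$ with a projective toroidal compactification on which some ample divisor, not necessarily effective, is supported on the boundary. Indeed, the ideals $(1,u_j)$ are monomial there. By \ref{Tools}(a) we may assume that the $u_j$, and hence the $f_j$, extend to maps to $\bP^1$. The ideals $(1,f_j)$ are then monomial. So we may also assume that $(1,f_1,\ldots,f_l)$ and $(1,\varepsilon_{ij})=(\varepsilon_{ij})$ are invertible, and that the compactification is smooth with simple normal crossings boundary. The second ideal gives a map to the Segre variety of matrices of rank one, so $\varphi$ extends. The first gives a base point free effective divisor, whose support is the whole boundary because $V'\to\bA^l$ is finite. Adding a large multiple of it makes all coefficients of the ample divisor positive.

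By \ref{Tools}(b) there is a finite \'etale map $V\to\bA^m$. Apply \ref{Tools}(c) to the direct image of $\bF_\ell$. We get a decomposition $\bA^m=B\times\bA^1$ for which $\chi(V_b)$ is constant. Let $t$ be the coordinate on $\bA^1$. Apply Lemma~\ref{Fibration}, replace $B$ by the Stein factorization of $C\to B$, and make a further finite \'etale base change. This replaces $V$ by a finite cover, which is the complement of $r$ disjoint sections in a smooth projective family $C\to B$ of connected curves with trivialized $\ell$-torsion. Here $B$ is affine and \'etale over $\bA^{m-1}$, and $dt$ generates $\Omega^1_{V/B}$. On each fiber some $u_j$ is nonconstant and omits $0,1,\infty$, so $r\ge3$.

Apply the inductive hypothesis to the map $B\to\oM$ of \ref{Tools}(d). We get a finite cover $B'$ with a smooth model $\oB'$, over which $C_{B'}$ extends to a stable pointed curve $(\oC,\overline S)$. At a node, $\oC$ is \'etale locally given by $xy=g$, where $g$ vanishes only on the boundary of $\oB'$ and so is a unit times a monomial. Thus $\oC$ is a toroidal compactification of the smooth variety $V'=V\times_BB'$. The line bundle $\omega_{\oC/\oB'}(\overline S)$ is relatively ample, and the divisor of its rational section $dt$ is supported on the boundary. Adding a large multiple of the pullback of an ample boundary divisor of $\oB'$ gives the required ample divisor.
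\end{proof}

A smooth affine variety need not be \'etale over an affine space. We get around this by raising the dimension and then cutting it down again.

\begin{Lemma}\label{Bundle}
For any smooth affine variety $X$ there is a vector bundle $E\to X$ of positive rank whose total space has a finite cover that is \'etale over an affine space.
\end{Lemma}

\begin{proof}
Let $V$ be the total space of the normal bundle of a closed embedding $X\subset\bA^m$. Exact sequences of vector bundles on affine varieties split, so $T_V\simeq\cO^m$. Embed $V$ in $\bA^l$. After increasing $l$ by $m$, the normal bundle of $V$ is trivial too. Let
$$W_0=\{(v,L)\in V\times\Hom(k^l,k^m)\ |\ L\text{ is an isomorphism on }T_vV\}.$$
The map $(v,L)\mapsto(Lv,L)$ is \'etale, as its differential is block triangular with invertible diagonal blocks. The two trivializations give $W_0\simeq V\times\GL_m\times\bA^{m(l-m)}$. By Noether normalization of $\GL_m$, this is a finite cover of $E=V\times\bA^{ml}$.
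\end{proof}

\begin{proof}[Proof of Proposition~\ref{SmModel}]
Let $n=\dim X$, and let $E$ be as in Lemma~\ref{Bundle}, of rank $c$. Write $E$ as the pullback of the universal quotient bundle $Q$ on a Grassmannian. Then the total space $E$ maps to $\oX\times\bP(\cO\oplus Q)$, where $\bP(\cO\oplus Q)$ is the projective completion of the total space of $Q$. By Lemma~\ref{Etale} there is a finite cover $W\to E$ with a smooth model $\oW$ to which this map extends. Let $D=\sum D_i$ be its boundary, with $D_i$ irreducible.

The pullback $\cE$ of $Q$ to $\oW$ is generated by global sections $\nu_j$. Let $\Pi=\sum\pi_iD_i$ be the pullback of the divisor at infinity. The tautological section of $\cE$ on $W$ has the form $\tau/s_\Pi$, where $s_\Pi$ is the canonical section of $\cO(\Pi)$ and $\tau\in H^0(\cE(\Pi))$ has no zeros on $\Pi$. Let $W_X\subset\oW$ be the preimage of $X$. Since $W\to E$ is proper, $D$ and $\Pi$ have the same support on $W_X$.

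Choose a very ample divisor $A=\sum a_iD_i$ with $a_i>0$ and $a_i\equiv1\bmod p$, for example $D$ plus a large $p$-power multiple of an ample effective boundary divisor. Then choose a power $q$ of $p$ larger than all $a_i$. Let $[q]$ denote pullback by the $q$-th power Frobenius. For general $h_j\in H^0(\cO(A))$, put
$$h=\sum h_j\nu_j^{[q]},\qquad \sigma=\frac{\tau^{[q]}}{s_\Pi^q}+\frac h{s_A}\in H^0(W,\cE^{[q]}),\qquad Z=\{\sigma=0\}\subset W.$$

\emph{$Z$ is finite over $X$.} On $W_X$ the section $s_\Pi^q\sigma=\tau^{[q]}+(s_\Pi^q/s_A)h$ is regular and has no zeros on $D$, because $q>a_i$. So $(s_\Pi^q:s_\Pi^q\sigma)$ is a proper morphism $W_X\to\bP(\cO\oplus E^{[q]})$ over $X$, and the preimage of the total space $E^{[q]}$ is $W$. Hence $\sigma:W\to E^{[q]}$ is proper and affine, that is, finite. It is surjective because both varieties have dimension $n+c$. Therefore $Z\to X$ is finite and surjective.

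\emph{Transversality.} The sections $h$ span the $1$-jets of $\cE^{[q]}(A)$ at every point. So the usual dimension count applies to a general $h$ plus any fixed section, and also to the image of $h$ in any fixed quotient bundle. On the open set where these are defined, their zero schemes are smooth of the expected codimension and transversal to all intersections of the $D_i$.

Let $\oZ$ be the closure of $Z$ in $\oW$. Away from $\Pi$, the section $s_A\sigma$ is $h$ plus a fixed regular section. So $Z$ is smooth of pure dimension $n$, and $\oZ\setminus\Pi$ is smooth with simple normal crossings boundary.

\emph{The closure along $\Pi$.} On a neighborhood of $\Pi$, the section $\tau^{[q]}$ spans a line subbundle of $\cE^{[q]}(A)$. Let $Z_1$ be the locus where $h$ lies in this subbundle. It is smooth of dimension $n+1$ and transversal to the intersections of the $D_i$. Near a point $x\in\oZ\cap\Pi$, let $x_1,\ldots,x_r$ be equations of the $D_i$ through $x$, and use them to trivialize $\cO(A)$ and $\cO(\Pi)$. On $Z_1$ we have $h=-\lambda\tau^{[q]}$ for a regular function $\lambda$. Then $Z$ is given in $Z_1\setminus D$ by
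$$\lambda=x_1^{b_1}\cdots x_r^{b_r},\qquad b_i=a_i-q\pi_i\equiv1\bmod p.$$
If $\lambda(x)=0$, then $\lambda,x_1,\ldots,x_r$ are part of a coordinate system on $Z_1$, by transversality of $\{h=0\}$. If $\lambda(x)\ne0$, we replace $x_1$ \'etale locally by $\lambda^{-1/b_1}x_1$, and the equation becomes $\prod x_i^{b_i}=1$.

In both cases $Z$ is \'etale locally the product of an affine space with a smooth subgroup of a coordinate torus. Closure and normalization commute with \'etale base change. So the normalization of $\oZ$ is a toroidal compactification of $Z$. It maps to $\oX$, and the pullback of $A$ is ample and effective with full support. Applying \ref{Tools}(a) to one of its components gives the required smooth model.
\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[AK]{AK} D.~Abramovich, K.~Karu, \emph{Weak semistable reduction in characteristic $0$}, Invent. Math. \textbf{139} (2000).

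\bibitem[Ac]{Ac} P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017), arXiv:1701.03197.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995).

\bibitem[CGM]{CGM} C.~Cumino, S.~Greco, M.~Manaresi, \emph{An axiomatic approach to the second theorem of Bertini}, J. Algebra \textbf{98} (1986).

\bibitem[Da]{Da} M.~Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983).

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Gu]{Gu} W.~Gubler, \emph{A guide to tropicalizations}, Contemp. Math. \textbf{589} (2013), arXiv:1108.6126.

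\bibitem[Hi]{Hi} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. \textbf{79} (1964).

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[KK]{KK} H.~Knaf, F.-V.~Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem[KV]{KV} A.~Kresch, A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).

\bibitem[Ku]{Ku} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), arXiv:1003.5678.

\bibitem[LQ]{LQ} M.~Luxton, Z.~Qu, \emph{Some results on tropical compactifications}, Trans. Amer. Math. Soc. \textbf{363} (2011), arXiv:0902.2009.

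\bibitem[Ni]{Ni} W.~Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[PS]{PS} A.~Perry, S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tem]{Tem} M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra \textbf{373} (2013).

\bibitem[Te]{Te} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), arXiv:math/0412329.

\bibitem[TV]{TV} J.~Tevelev, T.~Vogiannou, \emph{Spherical tropicalization}, arXiv:1511.02203.

\bibitem[Ul]{Ul} M.~Ulirsch, \emph{Tropical compactification in log-regular varieties}, arXiv:1309.4011.

\end{thebibliography}

\end{document}
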